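\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Paley, Khintchine and Sidon inequalities]{Sharp Paley, Khintchine and Sidon inequalities for lacunary sets in nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the subsets of a discrete group that satisfy the operator valued Paley inequalities of Chuah, Han, Liu and Mei, and find the optimal order of their Khintchine constants. In free groups with the word length, all these sets are completely unconditional in the operator norm. This answers two questions of those authors. Unconditionality fails in a locally finite group, which answers a question of Pisier.
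\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a set of positive integers with a bounded number of elements in each interval $[t,2t)$. A series $f=\sum_{k\in E}c_kz^k$ on the unit circle then satisfies three classical estimates,
\[
\|f\|_{BMO}\lesssim\|c\|_{\ell_2},\qquad \|f\|_{p}\lesssim\sqrt p\,\|c\|_{\ell_2}\quad(p\ge2),\qquad \|f\|_\infty\simeq\|c\|_{\ell_1}.
\]
The first is the dual form of Paley's inequality, and by a theorem of Rudin it holds for no other sets (see \cite[Chapter 8]{Ru62}). The second is Khintchine's inequality and the third is Sidon's. Lust-Piquard and Pisier \cite{LP91} extended Paley's inequality to operator coefficients. This article determines what becomes of the three estimates on nonabelian groups.

Let $G$ be a discrete group with left regular representation $\la$ and canonical trace $\tau$. Let $\psi$ be a conditionally negative length on $G$, vanishing only at $e$, and let $T_t\la_g=e^{-t\psi(g)}\la_g$. For a finite sum $x=\sum_g\hat x(g)\otimes\la_g$ with operator coefficients, put
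\[
\|x\|_{BMO_c}=\sup_{t>0}\big\|T_t|x-T_tx|^2\big\|^{\frac12},\qquad
\|x\|_{H^1_c}=\tr\otimes\tau\Big(\int_0^\infty|\partial_sT_sx|^2s\,ds\Big)^{\frac12}.
\]
Chuah, Han, Liu and Mei \cite{CHLM}, continuing \cite{Me17}, studied the inequalities
\begin{align}
\Big\|\sum_{g\in E}c_g\otimes\la_g\Big\|_{BMO_c}&\le B\,\Big\|\sum_{g\in E}|c_g|^2\Big\|^{\frac12},\label{BMO}\\
\tr\Big(\sum_{g\in E}|\hat x(g)|^2\Big)^{\frac12}&\le B'\,\|x\|_{H^1_c}.\label{H1}
\end{align}
They proved both when $E=\{h_k\}$ is a \emph{$\psi$-lacunary sequence}, meaning that $\psi(h_{k+1})\ge(1+\delta)\psi(h_k)$ and $\psi(h_k^{-1}h_l)\ge\delta\max\{\psi(h_k),\psi(h_l)\}$ for $k\neq l$. They deduced a Khintchine inequality in $L^p$ with a constant of order $p$, and asked whether $\sqrt p$ is possible. They also asked whether a sequence in $\F_2$ with lacunary word lengths is (completely) unconditional in the operator norm.

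For $E\subset G\setminus\{e\}$ we set
\[
N=N(E)=\sup_{t>0}\#\{g\in E:\ t\le\psi(g)<2t\}.
\]
A $\psi$-lacunary sequence has $N\le1+1/\log_2(1+\delta)$. Our first result is the analogue of Rudin's theorem.

\begin{theorem}\label{thm1}
For all $G,\psi,E$, the best constants in \eqref{BMO} and \eqref{H1} satisfy $B\simeq B'\simeq\sqrt N$, with absolute constants. In particular, each inequality holds if and only if $N<\infty$.
\end{theorem}

The second gives the order of the Khintchine constant in $p$ and $N$ simultaneously.

\begin{theorem}\label{thm2}
Let $2\le p<\infty$ and let $\M$ be a semifinite von Neumann algebra. For every finite family $(c_g)_{g\in E}$ in $L^p(\M)$,
\begin{equation}\label{Kh}
\Big\|\sum_gc_g\otimes\la_g\Big\|_p\le C\sqrt p\,N^{\frac12-\frac1p}\max\Big\{\Big\|\Big(\sum_g|c_g|^2\Big)^{\frac12}\Big\|_p,\Big\|\Big(\sum_g|c_g^*|^2\Big)^{\frac12}\Big\|_p\Big\},
\end{equation}
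where $C$ is absolute. The factor $\sqrt p\,N^{\frac12-\frac1p}$ is optimal for all $p$ and $N$, up to an absolute constant.
\end{theorem}

The proof runs an exponential estimate along the semigroup, and uses neither BMO interpolation nor a dilation. The noncommutative Poincar\'e inequalities with constant $\sqrt p$ of \cite{JZ15,GJXZ} involve the gradient of $x$, which for a lacunary series is much larger than the square function. Closer to our method is the work of Jiao, Os\k{e}kowski, Wu and Zuo \cite{JOWZ} on Burkholder's inequality. They also combine an exponential bound that keeps an $L^2$ factor with a dyadic decomposition.

The second part of the article concerns $p=\infty$.

\begin{theorem}\label{thm3}
Let $\F$ be a free group of any rank, let $\psi$ be the word length, and suppose $N=N(E)<\infty$. There is a constant $C_N$, depending only on $N$, such that
\[
\Big\|\sum_{h\in E}\eps_hc_h\otimes\la_h\Big\|\le C_N\Big\|\sum_{h\in E}c_h\otimes\la_h\Big\|
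\]
for all finite families $c_h\in B(H)$ and all scalars $|\eps_h|\le1$.
\end{theorem}

The question in \cite{CHLM} is the case of a single lacunary sequence. By Theorem \ref{thm1}, we cover every subset of $\F$ that satisfies \eqref{BMO}. The conclusion does not extend to all groups.

\begin{theorem}\label{thm4}
There are a locally finite group $G$, a conditionally negative length $\psi$ and a $\psi$-lacunary sequence $(h_k)$ such that $(\la_{h_k})$ is not unconditional in $C^*_r(G)$, even for scalar coefficients.
\end{theorem}

In an abelian group, a set whose Khintchine constants are $O(\sqrt p)$ is a Sidon set, by a theorem of Pisier. He asked in \cite{Pi17} whether the operator valued form of this property implies unconditionality in $C^*_r(G)$, in particular when $G$ is amenable. Theorems \ref{thm2} and \ref{thm4} show that it does not. The non-Sidon set of Hare and Mohanty \cite{HM19} is a completely bounded $\Lambda(p)$ set for all $p$, but its constants are not $O(\sqrt p)$.

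\section{Noncommutative $L^p$-spaces and length functions}

Let $\M$ have a normal semifinite faithful trace $\tr$. We write $\varphi=\tr\otimes\tau$ and $\|x\|_p=\varphi(|x|^p)^{1/p}$, and we let $T_t$ act trivially on $\M$. See \cite{PX03} for these spaces and for the row and column space $L^p(\M,\ell^2_{rc})$. We use two standard facts about self-adjoint bounded operators when $\varphi$ is finite. If $f$ is continuous and increasing and $y\le z$, then $\varphi f(y)\le\varphi f(z)$. If $f$ and $s\mapsto z_s$ are $C^1$, then $\frac d{ds}\varphi f(z_s)=\varphi(f'(z_s)z_s')$.

By Schoenberg's theorem, $T_t$ is unital, completely positive and $\varphi$-symmetric. Also $\psi(g^{-1}h)=\|b(g)-b(h)\|^2$ for a map $b$ into a real Hilbert space with $b(e)=0$. Hence
\begin{equation}\label{K}
K(g,h):=\tfrac12\big(\psi(g)+\psi(h)-\psi(g^{-1}h)\big)\quad\text{satisfies}\quad|K(g,h)|\le\sqrt{\psi(g)\psi(h)}.
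\end{equation}
Summing over dyadic ranges gives, for $t,\alpha>0$,
\begin{equation}\label{count}
\sum_{h\in E}\min\Big\{\frac{\psi(h)}t,\frac t{\psi(h)}\Big\}^\alpha\le\frac{2N}{1-2^{-\alpha}}.
\end{equation}
Finally, $\pm(y^*z+z^*y)\le|y|^2+|z|^2$. So for a real symmetric matrix $(a_{gh})$,
\begin{equation}\label{schur}
\sum_{g,h}a_{gh}(c_g\otimes\la_g)^*(c_h\otimes\la_h)\le\sum_g\Big(\sum_h|a_{gh}|\Big)|c_g|^2\otimes1.
\end{equation}

\section{Proof of Theorem \ref{thm1} -- the BMO and $H^1$ estimates}

For $y=\sum_{g\in E}c_g\otimes\la_g$, the operators $T_t|y-T_ty|^2$ and $\int_0^\infty|\partial_sT_sy|^2s\,ds$ equal the left side of \eqref{schur}, with the respective matrices
\[
a_{gh}=(1-e^{-t\psi(g)})(1-e^{-t\psi(h)})e^{-t\psi(g^{-1}h)},\qquad m_{gh}=\frac{\psi(g)\psi(h)}{(\psi(g)+\psi(h))^2}.
\]

\emph{Upper bounds.} Here we follow \cite{CHLM}. Put $u=t\psi(g)$ and $v=t\psi(h)$. By \eqref{K}, $a_{gh}\le\min\{1,v\}e^{-(\sqrt u-\sqrt v)^2}$. The $h$ with $v<1$ contribute at most $2N$ to $\sum_ha_{gh}$. For each integer $k\ge1$, at most $2N$ elements $h$ have $k\le\sqrt v<k+1$. So $\sum_ha_{gh}\lesssim N$, and \eqref{schur} gives $B\lesssim\sqrt N$.

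By \eqref{count}, $\sum_hm_{gh}\le4N$. Given $x$, let $D=(\sum_{g\in E}|\hat x(g)|^2)^{1/2}$ and take $c_g=\hat x(g)D^{-1}$, the inverse being taken on the support of $D$. Then $\sum|c_g|^2\le1$, and H\"older's inequality with \eqref{schur} gives
\[
\tr D=4\varphi\int_0^\infty(\partial_sT_sy)^*(\partial_sT_sx)\,s\,ds\le8\sqrt N\,\|x\|_{H^1_c}.
\]

\emph{Lower bounds.} Let $E_0\subset E$ have $n$ elements, with $1\le t\psi(g)<2$ on $E_0$. Take the matrix units $c_g=e_{1g}$, $g\in E_0$, so that $\sum|c_g|^2$ is a projection of rank $n$. Conjugation by $\sum e_{gg}\otimes\la_g$ turns the two operators above into $a\otimes1$ and $m\otimes1$.

By \eqref{K}, $t\psi(g^{-1}h)\le8$ on $E_0$. So every entry of $a$ is at least $(1-e^{-1})^2e^{-8}$, and $B^2\ge\|a\|\gtrsim n$. Next let $\alpha_g=\frac{t\psi(g)-1}{t\psi(g)+1}\in[0,\frac13)$. Then
\[
m_{gh}=\frac{(1-\alpha_g^2)(1-\alpha_h^2)}{4(1-\alpha_g\alpha_h)^2}=\sum_{k\ge0}\frac{k+1}4\,(1-\alpha_g^2)\alpha_g^k\,(1-\alpha_h^2)\alpha_h^k.
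\]
The $k$-th term is a positive matrix of rank at most one and trace at most $(k+1)9^{-k}n$. Hence $\|y\|_{H^1_c}=\tr m^{1/2}\le\sum_k\sqrt{(k+1)n}\,3^{-k}\lesssim\sqrt n$. The left side of \eqref{H1} is $n$, so $B'\gtrsim\sqrt n$. \qed

\section{Proof of Theorem \ref{thm2} -- the Khintchine inequality}

By approximation we may assume that $\tr(1)<\infty$ and that the $c_g$ are bounded. Let $x=\sum c_g\otimes\la_g$. Replacing $x$ by $e_{12}\otimes x+e_{21}\otimes x^*$ and $E$ by $E\cup E^{-1}$ at most doubles $N$. So we may also assume $x=x^*$, and then
\[
D^2:=\sum|c_g|^2=\sum|c_g^*|^2.
\]
Let $L\la_g=\psi(g)\la_g$. For a self-adjoint finite sum $y$, put
\[
\Gamma(y)=\tfrac12\big((Ly)y+yLy-L(y^2)\big)=\sum_{g,h}K(g,h)(\hat y(g)\otimes\la_g)^*(\hat y(h)\otimes\la_h).
\]
Adding a self-adjoint element of $\M$ to $y$ does not change $\Gamma(y)$. We work with the increasing function $\Phi(a)=e^{a_+}-1-a_+$. The first lemma is a mean value trace inequality of the kind used by Huang and Tropp \cite{HT20}.

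\begin{lemma}\label{chain}
$\varphi(\Phi'(y)Ly)\le\varphi\big((1+\Phi'(y))\Gamma(y)\big)$.
\end{lemma}

\begin{proof}
The function $\Omega=1+\Phi'$ is convex and dominates $\Phi''$. Therefore
\[
(\Phi'(a)-\Phi'(b))(a-b)\le\tfrac12(\Omega(a)+\Omega(b))(a-b)^2.
\]
Since $T_t$ is positive and symmetric, there is a positive symmetric measure $\nu_t$ on $\mathbb R^2$ with $\int f_1(a)f_2(b)\,d\nu_t=\varphi(f_1(y)T_tf_2(y))$. Thus
\begin{align*}
\varphi\big(\Phi'(y)(y-T_ty)\big)&=\tfrac12\int(\Phi'(a)-\Phi'(b))(a-b)\,d\nu_t\le\tfrac12\int\Omega(a)(a-b)^2d\nu_t\\
&=\tfrac12\varphi\big(\Omega(y)\,[\,y^2-yT_ty-(T_ty)y+T_t(y^2)\,]\big).
\end{align*}
The bracket is $2t\Gamma(y)+O(t^2)$. Divide by $t$ and let $t\to0$.
\end{proof}

The next proof subtracts an operator valued compensator, as is done for matrix martingales in \cite{Tr11}.

\begin{lemma}\label{tail}
If $7ND^2\le v$ for a number $v>0$, then for all $u>0$,
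\[
\|(x-u)_+\|_2\le e^{-u^2/8v}\|x\|_2.
\]
\end{lemma}

\begin{proof}
By \eqref{K} and \eqref{schur},
\[
\Gamma(T_sx)\le V(s):=\sum_g\Big(\sum_{h\in E}\sqrt{\psi(g)\psi(h)}\,e^{-s(\psi(g)+\psi(h))}\Big)|c_g|^2.
\]
By \eqref{count} with $\alpha=\frac12$, $\int_0^\infty V\le7ND^2\le v$. For $\theta>0$ let $z_s=\theta T_sx-\theta^2\int_s^\infty V$. Then $z_s'=-Lz_s+\theta^2V(s)$ and $\Gamma(z_s)=\theta^2\Gamma(T_sx)\le\theta^2V(s)$. Since $\Phi'\ge0$, Lemma \ref{chain} gives
\[
-\frac d{ds}\varphi\Phi(z_s)\le\varphi\Gamma(z_s)+\varphi\big(\Phi'(z_s)(\Gamma(z_s)-\theta^2V(s))\big)\le\theta^2\varphi\Gamma(T_sx).
\]
Now $z_s\to0$ as $s\to\infty$, and $\int_0^\infty\varphi\Gamma(T_sx)ds=\frac12\|x\|_2^2$. Hence
\[
\varphi\Phi(\theta x-\theta^2v)\le\varphi\Phi(z_0)\le\tfrac12\theta^2\|x\|_2^2.
\]
Take $\theta=u/2v$, so that $\theta x-\theta^2v=\theta(x-u)+u^2/4v$. The result follows from the inequality $\Phi(a+\sigma)\ge\frac12e^\sigma a_+^2$, valid for $\sigma\ge0$.
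\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $q=p-2>0$, the case $p=2$ being trivial. For $j\in\Z$ put $f_j=1_{[0,2^j]}(D)$, $e_j=f_j-f_{j-1}$ and
\[
x_j=f_jxf_j-f_{j-1}xf_{j-1}=f_jxe_j+e_jxf_{j-1}.
\]
The $x_j$ are self-adjoint, orthogonal in $L^2$, and have Fourier support in $E$. Their sum converges to $x$ in norm. Moreover
\[
\sum_g|\hat x_j(g)|^2\le2(e_jD^2e_j+f_{j-1}D^2f_{j-1})\le2\cdot4^j,\qquad \alpha_j^2:=\|x_j\|_2^2\le2\tr(D^2e_j).
\]
In particular $S:=\sum_j2^{jq}\alpha_j^2\le2^{q+1}\tr D^p$.

Let $\Lambda^2=1792Np$ and $u_m=\Lambda2^m$. For $l\ge0$ let $u_{m,l}=\frac14\,2^{-l/2}u_m$, so that $\sum_lu_{m,l}\le u_m$. Lemma \ref{tail} with $v=14N4^{m-l}$ gives
\[
\|(x_{m-l}-u_{m,l})_+\|_2\le e^{-p2^l}\alpha_{m-l}.
\]
Since $x-u_m\le\sum_l(x_{m-l}-u_{m,l})_++\sum_{j>m}x_j$, we get
\[
\|(x-u_m)_+\|_2^2\le2\Big(\sum_{l\ge0}e^{-p2^l}\alpha_{m-l}\Big)^2+2\sum_{j>m}\alpha_j^2\le2\sum_{l\ge0}e^{-p2^l}\alpha_{m-l}^2+2\sum_{j>m}\alpha_j^2.
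\]
We have $\sum_l2^{lq}e^{-p2^l}\le\sum_l2^le^{-2^l}<1$ and $(2^q-1)\sum_{m<j}2^{mq}=2^{jq}$. Therefore
\[
(2^q-1)\sum_m2^{mq}\|(x-u_m)_+\|_2^2\le2(2^q-1)S+2S\le4^{q+1}\tr D^p.
\]
Splitting the following integral at the points $u_m$, we obtain
\[
\varphi(x_+^p)=\frac{p(p-1)q}2\int_0^\infty u^{q-1}\|(x-u)_+\|_2^2\,du\le2p^2(4\Lambda)^q\tr D^p.
\]
The same holds for $-x$. Thus $\|x\|_p\le C(pN)^{\frac12-\frac1p}\|D\|_p$, which proves \eqref{Kh}.

For optimality, let $G=\Z_N\oplus\bigoplus_{j\ge1}\Z_2$ and $\psi(k,s)=1_{k\ne0}+\sum_j4^js_j$. Let $E$ consist of all pairs $(k,\delta_j)$, so that $N(E)=N$. Put $n=\lceil p\rceil$ and $x=\sum_k\sum_{j\le n}\la_{(k,\delta_j)}$. As a function on the dual group, $x=nN$ on a set of measure $2^{-n}/N$. Hence $\|x\|_p\ge\frac14nN^{1-1/p}$, while $\|x\|_2=\sqrt{nN}$.
\end{proof}

Duality gives a Paley inequality below $p=2$.

\begin{corollary}
For $1<p\le2$ and every $x$,
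\[
\|(\hat x(g))_{g\in E}\|_{L^p(\M,\ell^2_{rc})}\le C(p-1)^{-\frac12}N^{\frac1p-\frac12}\|x\|_p.
\]
\end{corollary}

\section{The case of free groups}

We now prove Theorem \ref{thm3}. We may assume that $\F$ has rank at least two and that $E=E^{-1}$. Call $(x,y)\in\F^2$ an \emph{edge} if its \emph{label} $h=x^{-1}y$ lies in $E$.

A kernel $m(x,y)=\langle\xi(x),\zeta(y)\rangle$ acts on operator matrices by entrywise multiplication, with norm at most $\sup\|\xi\|\sup\|\zeta\|$. Let $\|m\|_S$ be the infimum of these bounds. The matrix $[c_{x^{-1}y}]$ is unitarily equivalent to $\sum c_h\otimes\la_h$. So it suffices to prove the following.

\begin{prop}\label{mult}
For every finite $A\subset\F$ there is a kernel $m$ on $A\times A$ with $\|m\|_S\le C_N$ and $m(x,y)=\eps_{x^{-1}y}$ on all edges.
\end{prop}

We first show that, outside a sparse set, every edge runs along a long periodic stretch of the Cayley tree. On those edges a Riesz product detects the length of the label, and a random quadratic form detects the label itself.

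\subsection{Sparse sets of edges}
A set $\mathcal E$ of edges is \emph{$K$-sparse} if every finite $A\subset\F$ contains both ends of at most $K|A|$ of its edges. Reversing the edges preserves this property. By Hall's marriage theorem, the edges of $\mathcal E$ within $A$ can be assigned to their ends so that no vertex receives more than $K$. They therefore split into a pattern with at most $K$ entries per row and a pattern with at most $K$ entries per column. Consequently
\begin{equation}\label{sparse}
\|m\|_S\le2\sqrt K\,\sup|m|\qquad\text{if $m$ is supported on }\mathcal E.
\end{equation}
Such patterns go back to Varopoulos; see \cite{Pi95,DD07}. We write $\dist(x,y)=|x^{-1}y|$.

\begin{lemma}\label{crit}
Let $\mathcal E$ be a set of edges. Suppose that for every integer $\rho\ge1$ and every finite set $Q$ of diameter at most $\rho$, there are at most $K$ labels $h$ such that $|h|\ge2^{11}\rho$ and $(x,xh)\in\mathcal E$ for two different $x\in Q$. Then $\mathcal E$ is $(K+45N)$-sparse.
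\end{lemma}

\begin{proof}
Let $A_0=A$, and let $A_j$ be a maximal subset of $A_{j-1}$ with mutual distances at least $2^j$. Send each point of $A_{j-1}$ to a nearest point of $A_j$, and let $\pi_j:A\to A_j$ be the composition of these maps. Then $\dist(x,\pi_jx)<2^{j+1}$. Call the fibres of $\pi_j$ the \emph{cells} of level $j$. They are nested and have diameter less than $2^{j+2}$.

Labels with $|h|<2^{13}$ account for at most $13N|A|$ edges. For any other label, define $j\ge0$ by $2^{j+13}\le|h|<2^{j+14}$, and let $X_h=\{x\in A:xh\in A,\ (x,xh)\in\mathcal E\}$. Then
\[
|X_h|=|\pi_j(X_h)|+\sum_{Q}\big(\#\{\text{children of $Q$ that meet }X_h\}-1\big)_+,
\]
where $Q$ runs over the cells of levels $1,\dots,j$. By hypothesis, a given cell contributes for at most $K$ labels. The sum of $\#\{\text{children}\}-1$ over all cells is at most $|A|$. So the second terms add up to at most $K|A|$.

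If $x\in X_h$, then $a=\pi_jx$ and $b=\pi_j(xh)$ are distinct points of $A_j$ with $\dist(a,b)<2^{j+15}$. If $a\in A_{j+16}$, then $b\notin A_{j+16}$ and $b$ determines $a$. Hence $|\pi_j(X_h)|\le2|A_j\setminus A_{j+16}|$. Each $j$ comes from at most $N$ labels, so the first terms add up to at most $32N|A|$.
\end{proof}

\subsection{Rays and runs}
Let $\omega$ be an infinite cube-free word in two of the generators, such as the Thue--Morse word \cite{Lo83}, viewed as an end of the tree. Let $W_x$ be the reduced word read along the ray from $x$ to $\omega$. It is eventually cube-free. Let $x[k]$ be the vertex at distance $k$ from $x$ on this ray, and fix a height function $\beta:\F\to\Z$ with $\beta(x[k])=\beta(x)+k$.

For a word $W$, let $W(a,b]$ be the subword formed by the letters $a+1,\dots,b$. An interval $(a,b]$, with $b\le\infty$, is a \emph{run of order $r$} if $W(a,b]$ has a period at most $r$ and $b$ is maximal with this property. The theorem of Fine and Wilf \cite{FW65} says that a word of length at least $\ell+\ell'$ with periods $\ell,\ell'$ has period $\gcd(\ell,\ell')$. It has the following consequence.
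\begin{itemize}
\item[(FW)] Two runs of orders $r,r'$ that share at least $r+r'$ letters have the same right end, and their union has a period at most $\min\{r,r'\}$. A word of length at least $2r$ has at most one infinite continuation with a period at most $r$.
\end{itemize}
Let $(r,R(W,r)]$ be the run of order $r$ that starts at $r$. Put $R(x,r)=R(W_x,r)$. This is finite and nondecreasing in $r$.

\begin{lemma}\label{cluster}
Let $Q$ be a finite set of diameter at most $\rho$. There is a number $R_Q$ with the following property. If $r\ge2\rho$, and $x\ne x'$ in $Q$ satisfy $W_x(0,3r]=W_{x'}(0,3r]$, then
\[
2r\le R_Q\le R(x,r)\le R_Q+\rho.
\]
\end{lemma}

\begin{proof}
Let $q$ be the first vertex common to all the rays from $Q$, and put $R_Q=R(q,\rho)$. Then $q=x[a]=x'[a']$ with $a,a'\le\rho$. If $a=a'$, the same word leads from $x$ and from $x'$ to $q$, which is impossible. So $W_q(0,3r-\rho]$ has the period $|a-a'|\le\rho$, and $R_Q\ge3r-\rho$. In $W_x$, the runs $(a+\rho,a+R_Q]$ and $(r,R(x,r)]$ both contain $(r,3r-\rho]$, whose length is at least $r+\rho$. By (FW), $R(x,r)=a+R_Q$.
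\end{proof}

Consider an edge $(x,y)$ whose label $h$ has length $n\ge2^{13}$. Let $r$ be the power of two with $n/200<r\le n/100$. Let $z=x[i]=y[j]$ be the first common vertex of the two rays. Then $i+j=n$, and $i$ is the length of the longest common prefix of $h$ and $W_x$. Put
\[
d=\beta(y)-\beta(x)=i-j,\qquad R_x=R(x,r),\qquad R_y=R(y,r).
\]
The edge is \emph{regular} if $R_x,R_y\ge10n$. In that case let $P_x$ be the infinite word that agrees with $W_x$ on $(0,R_x]$ and has a period at most $r$ on $(r,\infty)$. Define $P_y$ likewise. A regular edge is \emph{good} if there is no power of two in
\[
[\min\{R_x,R_y\}-4r,\ \max\{R_x,R_y\}].
\]
All other edges, including those with $n<2^{13}$, are \emph{bad}.

\begin{lemma}\label{regular}
A regular edge satisfies $x[R_x]=y[R_y]$ and $n-2r\le|d|\le n$. The triple $(P_x,P_y,d)$ determines $h$, and it is determined by $h$ and the sign of $d$.
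\end{lemma}

\begin{proof}
The two runs share at least $8n$ letters beyond $z$. By (FW) they end at the same vertex and have a common period $\ell\le r$. If $i,j>r$, the letters by which the two rays enter $z$ both equal the $\ell$-th letter of $W_z$. This contradicts the choice of $z$. So $\min\{i,j\}\le r$, which gives the bound on $d$.

By symmetry assume $d>0$. Then $i\ge3r$, so $h(0,3r]$ determines $P_x$ by (FW). The words $h$ and $P_x$ determine $i$, hence $d$, and $P_y$ is the reduced form of $h^{-1}P_x$. Conversely $x[2d]=y[d]$, so $h=P_x(0,2d]\,P_y(0,d]^{-1}$.
\end{proof}

\begin{lemma}\label{bad}
The set of bad edges is $CN$-sparse, with $C$ absolute.
\end{lemma}

\begin{proof}
The edges with $n<2^{13}$ form a $13N$-sparse set, so let $n\ge2^{13}$. In applying Lemma \ref{crit} we have $n\ge2^{11}\rho$, and hence $r/4\ge2\rho$.

Let $\mathcal E_1$ be the set of edges with $i\ge3r/4$ and $R(x,r/4)<12n$. Suppose two of them have the same label $h$ and start in $Q$. Both rays begin with $h(0,3r/4]$, so Lemma \ref{cluster} gives $n/400<R_Q<12n$. At most $13N$ labels satisfy this. Thus $\mathcal E_1$ is $58N$-sparse.

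Suppose that neither $(x,y)$ nor $(y,x)$ is in $\mathcal E_1$. If $i\ge3r/4$, then $R_x\ge12n$. Otherwise $j\ge3r/4$, so $R(y,r/4)\ge12n$. Then $W_x$ has a period at most $r$ on $(i,11n]$, and again $R_x\ge10n$. The same holds for $y$, so the edge is regular.

Let $\mathcal E_2^\pm$ be the set of regular edges with $\pm d>0$ and
\[
0.49n\le|R_x-2^k|\le1.04n\quad\text{for some integer }k.
\]
Since $R_x-R_y=d$, every bad regular edge, or its reverse, lies in $\mathcal E_2^+\cup\mathcal E_2^-$. Suppose two edges of $\mathcal E_2^+$ have the same label and start in $Q$. They have the same $P_x$ by Lemma \ref{regular}, so $|R_x-R_Q|\le\rho$ by Lemma \ref{cluster}. Hence
\[
R_Q\ge9n,\qquad0.4n\le|R_Q-2^k|\le1.1n.
\]
Then $2^k\in[0.87R_Q,1.13R_Q]$, so $R_Q$ determines $k$. This leaves at most $2N$ labels. So $\mathcal E_2^+$ is $47N$-sparse, and so is $\mathcal E_2^-$.
\end{proof}

\subsection{A code for rays}
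We attach to an infinite word $W$ a list $\sigma(W)$ of \emph{symbols}, which are finite words and integers. The idea of compressing runs scale by scale comes from recompression in string algorithms \cite{Je16}.

Start in the state $(a,\rho)=(0,1)$. In the state $(a,\rho)$, compute $t=R(W(a,\infty),\rho)$.
\begin{itemize}
\item If $t<4\rho$, write nothing and pass to $(a,2\rho)$.
\item If $4\rho\le t<\infty$, write the word $W(a,a+4\rho]$ and then the integer $t$. Pass to $(a+t,\rho')$, where $\rho'$ is the power of two with $\rho'\le t<2\rho'$.
\item If $t=\infty$, write the word $W(a,a+4\rho]$ and stop.
\end{itemize}
By induction, $a\le3\rho$ in every state. The integers written are strictly increasing, and so are the lengths of the words. Hence no symbol is repeated, and the set of symbols determines the list. If the procedure stops, then $\sigma(W)$ determines $W$ by (FW). The list $\sigma(W_x)$ is finite, because $W_x$ is eventually cube-free.

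\begin{lemma}\label{code}
For a good edge, the procedure stops on $P_x$ and on $P_y$. Put $s=\sigma(P_x)$ and $s'=\sigma(P_y)$. Then
\[
\sigma(W_x)=(s,t,w),\qquad\sigma(W_y)=(s',t',w),
\]
where $t\ne t'$ are integers, both at least $9n$. The integers in $s$ and $s'$ are less than $4r$, and those in $w$ exceed $t$ and $t'$.
\end{lemma}

\begin{proof}
Run the procedure on $P_x$. In a state with $\rho\ge r$ it stops. Suppose $\rho\le r/2$ and $t<\infty$. By (FW), the run $(a+\rho,a+t]$ shares fewer than $r+\rho$ letters with $(r,\infty)$. So
\[
a+t<\max\{a+\rho,r\}+r+\rho<4r.
\]
Thus all states have $a<4r$ and $\rho\le2r$, all integers written are less than $4r$, and the procedure stops.

The words $W_x$ and $P_x$ agree on their first $R_x\ge1000r$ letters. So the procedure on $W_x$ passes through the same states and writes $s$. In the last of these states, (FW) shows that the run ends at $R_x$. The next symbol is therefore $t=R_x-a\in(R_x-4r,R_x]$. Likewise $t'\in(R_y-4r,R_y]$, and $t\ne t'$ because $|R_x-R_y|>4r$.

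Since the edge is good, $t$ and $t'$ give the same $\rho'$. Both procedures then continue from the vertex $x[R_x]=y[R_y]$ with this $\rho'$. They write the same list $w$, whose integers are at least $4\rho'$.
\end{proof}

\subsection{The multiplier}
\begin{proof}[Proof of Proposition \ref{mult}]
Call $\kappa=(s,s',d)$ the \emph{type} of a good edge in $A$. By Lemmas \ref{regular} and \ref{code}, the type determines the label $h(\kappa)$, and each label has at most one type for each sign of $d$. Also $|d|\le|h(\kappa)|<2|d|$. So the set $\mathcal T_d$ of types with a given $d$ has at most $N$ elements.

The set $\Delta$ of all values of $d$ has at most $2N$ elements in each interval $\pm[u,2u)$. It is thus a union of at most $8N$ Hadamard sets of ratio $2$ and their negatives. By Riesz products and Drury's union theorem \cite{Ru62,Dr70}, there is a constant $S_N$ such that every bounded $\theta:\Delta\to\mathbb C$ has the form
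\begin{equation}\label{sidon}
\theta(d)=\int_{\mathbb T}z^d\,d\mu(z),\qquad\|\mu\|\le S_N\|\theta\|_\infty.
\end{equation}

Attach to each symbol $a$ two bits $\chi_a,\eta_a\in\Z_2$, all independent and uniform. For a list $s=(s_1,s_2,\dots)$ put
\[
\chi(s)=\sum_k\chi_{s_k},\qquad\eta(s)=\sum_k\eta_{s_k},\qquad\Theta(s)=\sum_{k\le l}\chi_{s_k}\eta_{s_l}.
\]
Define the random signs
\[
f(x)=(-1)^{(\Theta+\eta)(\sigma(W_x))},\quad g(y)=(-1)^{\Theta(\sigma(W_y))},\quad\Psi_\kappa=(-1)^{\Theta(s)+\eta(s)+\Theta(s')}.
\]
On a good edge of type $\kappa\in\mathcal T_d$, Lemma \ref{code} gives
\[
f(x)g(y)=\Psi_\kappa\cdot(-1)^{(\chi(s)+\chi_t+1)(\eta_t+\eta(w))}\cdot(-1)^{(\chi(s')+\chi_{t'})(\eta_{t'}+\eta(w))}.
\]
The symbols $t,t'$ do not occur in $w$. Nor do they occur in any type of $\mathcal T_d$, where all integers are less than $2|d|/25<9n$. Average over the four bits attached to $t$ and $t'$. Each of the last two factors has mean $\frac12$, so
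\begin{equation}\label{avg}
\E\big[f(x)g(y)\Psi_{\kappa'}\big]=\tfrac14\,\E[\Psi_\kappa\Psi_{\kappa'}]\qquad(\kappa'\in\mathcal T_d).
\end{equation}

The exponent of $\Psi_\kappa$ is a multilinear polynomial over $\Z_2$ of degree at most two, without constant term. The coefficient of $\eta_a$ is $1_{a\in s}$, and that of $\chi_a\eta_a$ is $1_{a\in s}+1_{a\in s'}$. So the polynomial determines $s$ and $s'$. A nonconstant multilinear polynomial of degree at most two takes each value with probability at least $\frac14$. Hence $|\E\Psi_\kappa\Psi_{\kappa'}|\le\frac12$ for distinct $\kappa,\kappa'\in\mathcal T_d$.

Choose $\nu$ with $2N\le2^\nu<4N$, and replace $f,g,\Psi_\kappa$ by their products over $\nu$ independent copies of the bits. Then \eqref{avg} holds with $4^{-\nu}$ in place of $\frac14$. The matrix $(\E\Psi_\kappa\Psi_{\kappa'})_{\kappa,\kappa'\in\mathcal T_d}$ now has diagonal $1$, and the other entries of each row have absolute sum at most $\frac12$. So there are numbers $|a_\kappa|\le2$ with
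\[
\sum_{\kappa'\in\mathcal T_d}a_{\kappa'}\E[\Psi_\kappa\Psi_{\kappa'}]=\eps_{h(\kappa)}\qquad(\kappa\in\mathcal T_d).
\]
For each value of the finitely many bits involved, apply \eqref{sidon} to $\theta(d)=4^\nu\sum_{\kappa\in\mathcal T_d}a_\kappa\Psi_\kappa$. This gives a random measure $\mu$ with $\|\mu\|\le32N^3S_N$. Put
\[
m_0(x,y)=\E\int_{\mathbb T}f(x)z^{-\beta(x)}\cdot g(y)z^{\beta(y)}\,d\mu(z).
\]
Then $\|m_0\|_S\le32N^3S_N$, and by \eqref{avg}, $m_0(x,y)=\eps_{x^{-1}y}$ on every good edge.

Finally let $m_1=\eps_{x^{-1}y}-m_0$ on the bad edges and $m_1=0$ elsewhere. By Lemma \ref{bad} and \eqref{sparse}, $\|m_1\|_S\lesssim\sqrt N(1+\|m_0\|_S)$. Take $m=m_0+m_1$.
\end{proof}

\begin{remark}
We have not tried to optimize $C_N$. The proof is specific to the word length, and does not treat the $q$-lengths of \cite{CHLM} for $q\neq1$. It also does not decide whether bounded functions on $E$ extend to the Fourier--Stieltjes algebra of $\F$.
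\end{remark}

\section{Two counterexamples}

Both examples use the Jordan--Wigner signing of the cube, which also appears in \cite{Hu19}. For $\xi\in\{0,1\}^n$ let $\xi^k$ be $\xi$ with the $k$-th letter changed. The matrices
\[
\gamma_k=\sum_\xi(-1)^{\xi_1+\dots+\xi_{k-1}}e_{\xi,\xi^k}\qquad(1\le k\le n)
\]
are anticommuting self-adjoint unitaries. So $\|\sum a_k\gamma_k\|=(\sum a_k^2)^{1/2}$ for real $a_k$.

\begin{proof}[Proof of Theorem \ref{thm4}]
For a binary word $w$ of length $|w|<n$, let $\sigma_w$ be the permutation of $\{0,1\}^n$ that changes letter $|w|+1$ of the strings beginning with $w$, and fixes all other strings. Let $U_n$ be the finite group generated by the $\sigma_w$, and let $G=\bigoplus_nU_n$.

List all these generators as $h_1,h_2,\dots$, by increasing $n$ and, for each $n$, by decreasing $|w|$. Let $G_k=\langle h_1,\dots,h_k\rangle$ and $G_0=\{e\}$. The generators of $U_n$ that precede $\sigma_w$ preserve the set of strings beginning with $w0$, whereas $\sigma_w$ does not. Hence $h_k\notin G_{k-1}$. Indicators of subgroups are positive definite, so
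\[
\psi=\sum_{k\ge0}2^k(1-1_{G_k})
\]
is a conditionally negative length. It equals $2^k-1$ on $G_k\setminus G_{k-1}$. Thus $(h_k)$ is $\psi$-lacunary with $\delta=1$.

Fix $n$. Let $g_k=\sigma_{0^{k-1}}$ and $u(\xi)=g_1^{\xi_1}\cdots g_n^{\xi_n}$. If $w=\xi_1\cdots\xi_{k-1}$, the permutation $g_1^{\xi_1}\cdots g_{k-1}^{\xi_{k-1}}$ sends $0^{k-1}\zeta$ to $w\zeta$ for all $\zeta$. So it conjugates $g_k$ to $\sigma_w$, and $u(\xi)u(\xi^k)^{-1}=\sigma_w$. With $\gamma=\sum_k\gamma_k$ and $\eps_w=(-1)^{\sum_iw_i}$, this gives
\[
\sum_{|w|<n}\eps_w2^{-|w|}\la_{\sigma_w}=2^{-n}\sum_{\xi,\xi'}\la_{u(\xi)}\,\gamma(\xi,\xi')\,\la_{u(\xi')}^*.
\]
The right side is the product of a row of norm one, the matrix $\gamma\otimes1$, and a column of norm one. Its norm is at most $\sqrt n$. On the other hand $\|\sum_{|w|<n}2^{-|w|}\la_{\sigma_w}\|=n$, because $U_n$ is finite. The unconditionality constant is therefore at least $\sqrt n$ for every $n$.
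\end{proof}

In \cite{CHLM} a set is called a complete Paley set if it satisfies a mixed form of \eqref{BMO}, namely
\begin{equation}\label{mixed}
\max\{\|x\|_{BMO_c},\|x^*\|_{BMO_c}\}\lesssim M:=\max\Big\{\Big\|\sum|c_g|^2\Big\|,\Big\|\sum|c_g^*|^2\Big\|\Big\}^{\frac12}
\end{equation}
for $x=\sum_{g\in E}c_g\otimes\la_g$. This weaker condition cannot replace \eqref{BMO} as the hypothesis of Theorem \ref{thm3}.

\begin{prop}
Some subset of $\F_\infty$ satisfies \eqref{mixed} for the word length and is not completely unconditional.
\end{prop}

\begin{proof}
Take free generators $a$ and $b_\xi$, where $\xi\in\bigcup_n\{0,1\}^n$. Choose distinct powers of four $m(n,k)\geq4$ for $1\le k\le n$, and let
\[
E=\{b_\xi\,a^{m(n,k)}b_{\xi^k}^{-1}:\ \xi\in\{0,1\}^n,\ 1\le k\le n\}.
\]
Fix $n$ and give these elements the coefficients $\gamma_k(\xi,\xi^k)e_{\xi,\xi^k}$. Conjugation by $\sum e_{\xi\xi}\otimes\la_{b_\xi}$ turns the series into $\sum_k\gamma_k\otimes\la_a^{m(n,k)}$, whose norm is at most $2\sqrt n$. Without the signs the norm is $n$. So $E$ is not completely unconditional.

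To prove \eqref{mixed}, write $x=\sum_mx_m$ according to the exponent of $a$. The elements of $E$ with a given exponent form a free family, so $\|x_m\|\le2M$ by \cite{HP93}. We have $x-T_tx=\sum y_m$ with $y_m=(1-e^{-t(m+2)})x_m$, and $\sum_{tm\le1}\|y_m\|\lesssim M$.

For $m,m'>1/t$, write $y_m^*y_{m'}=Y_{mm'}+Z_{mm'}$, where $Y_{mm'}$ collects the pairs of words with the same first letter. By Cauchy--Schwarz, $\|Y_{mm'}\|\le M^2$, so $\|Z_{mm'}\|\le5M^2$. Also $0\le\sum_mY_{mm}\le M^2$. The term $Z_{mm'}$ is supported on words of length $m+m'+4$. For $m\ne m'$, the term $Y_{mm'}$ is supported on words of length $|m-m'|+2$. Therefore
\[
\Big\|T_t\Big|\sum_{tm>1}y_m\Big|^2\Big\|\le M^2+6M^2\sum_{m,m'>1/t}e^{-t\max\{m,m'\}/2}\lesssim M^2.
\]
The same argument applies to $x^*$.
\end{proof}

\end{document}
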